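\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\parskip\medskipamount

\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\newcommand*{\x}{\times}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\GG}{\mathcal{G}}
\newcommand*{\alg}{\mathrm{alg}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\title[Pythagoras numbers of rational function fields]{Isotropy over varieties of representations and Pythagoras numbers of rational function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent The behaviour of the Pythagoras number $p(K(X))$ under finite extensions of a real field $K$ is studied. Becher, Grimm and Van Geel conjectured that $p(L(X))\leqs p(K(X))$ for every finite extension $L/K$, which is known when $p(K(X))$ is a power of two. The conjecture is shown to fail at every other value: for each integer $m\geqs 3$ that is not a power of two, real fields $K\subset L$ are constructed with $L/K$ finite, $p(K(X))=m$ and $p(L(X))=m+1$. Unless $m-1$ is a power of two, the extension can be taken to be quadratic. The proof rests on a criterion for a quadratic form to remain anisotropic when a polynomial is generically represented by it. The article concludes with the consequences for $K(\!(t)\!)(X)$ and $K(\!(X,Y)\!)$.
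\end{abstract}

\section{Introduction}

This article is concerned with two related topics: sums of squares in rational function fields, and the isotropy of a quadratic form over the extension which generically forces it to represent a given polynomial.

The \emph{Pythagoras number} $p(F)$ of a field $F$ is the least $m$ such that every sum of squares in $F$ is a sum of $m$ squares, and is infinite if there is no such $m$. For a real field $K$, a classical theorem locates $p(K(X))$ between two consecutive powers of two in terms of the levels of the finite extensions of $K$ (see Theorem~\ref{levels}). It follows that every bound of the form $p(K(X))\leqs 2^n$ is inherited by $L(X)$ for all finite extensions $L/K$. In \cite{BGVG}, Becher, Grimm and Van Geel conjectured that the rounding to a power of two is unnecessary, that is, that
\begin{equation}\label{conj}
p(L(X))\leqs p(K(X))\quad\text{for every finite extension }L/K.
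\end{equation}
They showed that $p(K(\!(t)\!)(X))$ is the supremum of the numbers $p(L(X))$, so that \eqref{conj} amounts to the equality $p(K(\!(t)\!)(X))=p(K(X))$. Extending work of Choi, Dai, Lam and Reznick \cite{CDLR}, Hu \cite{Hu} identified $p(K(\!(X,Y)\!))$ with the same supremum. Thus, the conjecture would also determine the Pythagoras number of the Laurent series field in two variables.

We determine all the values of $p(K(X))$ at which \eqref{conj} is valid. Our main result, Theorem~\ref{main}, provides, for every $m\geqs 3$ that is not a power of two, a Galois extension of real fields $L/K$ with
$$p(K(X))=p(L)=m\qquad\text{and}\qquad p(L(X))=m+1.$$
The Galois group can be any non-trivial finite group if $m-1$ is not a power of two, and any finite group other than a $2$-group in the remaining case. Hence, \eqref{conj} holds for all real fields with $p(K(X))=m$ if and only if $m$ is a power of two (Corollary~\ref{iff}).

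The field $K$ is the union of a tower of function fields, in the manner of Merkurjev \cite{M}. Hoffmann \cite{H2} used such towers to show that every positive integer is the Pythagoras number of a real field, and we follow him in detecting the length of an element through the anisotropy of a Pfister form. The idea of protecting an object over $L$ by comparing it with its conjugates goes back to Leep and Merkurjev \cite{LM}. In our situation, however, the steps of the tower are not quadrics. To make a polynomial of degree $2d$ into a sum of $m$ squares, one must pass to the function field of an intersection of $2d+1$ quadrics, with $d$ arbitrarily large.

The basic properties of these varieties are collected in Section~2. In Section~3, we study isotropy over their function fields. The principal result there, Theorem~\ref{criterion}, concerns forms whose first Witt index is at least two. It reduces the question to the existence of points of odd degree on a quadric bundle over the projective line whose dimension does not depend on $d$. This dimension is exactly the one for which the equality case of a theorem of Karpenko and Merkurjev can be applied, as we do in Section~4. The final section contains the applications to Laurent series fields.

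From now on, all fields have characteristic zero and all forms are regular quadratic forms. Our notation is that of \cite{LAM}. Thus, $m\x q$ is the orthogonal sum of $m$ copies of $q$, the Witt index of $q$ is $i_W(q)$, and $D_F(q)$ is the set of non-zero values of $q$ over $F$. We write $F(q)$ for the function field of the projective quadric of $q$, and $F^{\alg}$ for an algebraic closure of $F$. For $q$ anisotropic, the \emph{first Witt index} is $i_1(q)=i_W(q_{F(q)})$. It is the least value of $i_W(q_E)$ over the extensions $E/F$ which make $q$ isotropic. If $\rho$ is a Pfister form, then $D_F(\rho)$ is a group, and $a\in D_F(\rho)$ if and only if $\rho\perp-a\rho$ is isotropic.

Anisotropy is preserved by purely transcendental extensions and, by Springer's Theorem, by extensions of odd degree. We will also use two standard specialisation facts for a geometrically integral variety $Z$ over $F$. If $Z$ has a smooth point over an extension $E/F$, then every form over $F$ that is isotropic over $F(Z)$ is isotropic over $E$. If $Z$ has a smooth point over a real closure of $F$, then $F(Z)$ is real.

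We record the other results on which we rely. For the first two, see \cite[Theorems IX.1.3, IX.2.1 and X.4.5]{LAM} and \cite[Theorem XI.4.10]{LAM} respectively.

\begin{theorem}\label{CP} $($Cassels, Pfister$)$ Let $q$ be a form over $F$.
\begin{enumerate}[$(i)$]
\item A polynomial that is represented by $q$ over $F(X)$ is represented by $q$ over $F[X]$.
\item If $F$ is real, $a\in F^{\x}$ and $X^2+a$ is a sum of $m\geqs 2$ squares in $F(X)$, then $a$ is a sum of $m-1$ squares in $F$.
\item If $q$ is anisotropic and becomes hyperbolic over $F(\tau)$, where $q$ and $\tau$ both represent $1$, then $\tau$ is a subform of $q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{levels} $($Milnor, Pfister$)$ Let $F$ be real and $n\geqs 1$. Then $p(F(X))\leqs 2^n$ if and only if $-1$ is a sum of $2^{n-1}$ squares in every finite non-real extension of $F$.
\end{theorem}

The next two results are \cite[Theorem 1]{H1} and \cite[Theorem 3.1]{KM}.

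\begin{theorem}\label{H} $($Hoffmann$)$ An anisotropic form of dimension at most $2^n$ stays anisotropic over the function field of any form of dimension greater than $2^n$.
\end{theorem}

\begin{theorem}\label{KM} $($Karpenko, Merkurjev$)$ Let $q$ be an anisotropic form over $F$, and let $W$ be a complete variety over $F$ without closed points of odd degree. Suppose that $W$ acquires a closed point of odd degree over $F(q)$. Then
\begin{enumerate}[$(i)$]
\item $\dim q-i_1(q)-1\leqs\dim W$;
\item if equality holds, then $q$ is isotropic over $F(W)$.
\end{enumerate}
\end{theorem}

\section{The variety of representations of a polynomial}

Throughout this section and the next, $f$ is a squarefree polynomial in $X$ of degree $2d\geqs 2$. We let $F[X]_d$ denote the space of polynomials of degree at most $d$. These are evaluated on $\PP^1$, the value at $\infty$ being the coefficient of $X^d$.

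Let $\varphi$ be a form on an $F$-vector space $V$, with $b$ the symmetric bilinear form satisfying $b(v,v)=\varphi(v)$. For $f\in F[X]$, the \emph{variety of representations} of $f$ by $\varphi$ is the affine scheme
$$Y(\varphi,f)=\{v\in V\otimes F[X]_d\mid \varphi(v)=f\}.$$
Since $f$ is squarefree of degree $2d$, a point $v$ of $Y(\varphi,f)$ satisfies $v(\xi)\neq 0$ for all $\xi\in\PP^1(F^{\alg})$.

\begin{lemma}\label{mult} If $g_1,\ldots,g_s\in F[X]_d$ have no common zero in $\PP^1(F^{\alg})$, then $\sum_i g_iF[X]_d=F[X]_{2d}$.
\end{lemma}

\begin{proof} We may assume that $F$ is algebraically closed. The span of the $g_i$ then contains two polynomials $g$ and $g'$ without a common zero. The kernel of the map $(h,h')\mapsto gh+g'h'$ on $F[X]_d\oplus F[X]_d$ is spanned by $(g',-g)$, so its image has dimension $2d+1$.
\end{proof}

\begin{prop}\label{smooth} Let $\dim\varphi\geqs 3$ and $Y=Y(\varphi,f)$.
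\begin{enumerate}[$(i)$]
\item $Y$ is smooth and geometrically integral.
\item Suppose that $\varphi\simeq\la1,-1\ra\perp\varphi_0$, and let $Z$ be the affine hypersurface $\varphi_0(w)=f(X)$. Then $F(Y)$ is purely transcendental over the function field of the $d$-th symmetric power $Z^{(d)}$.
\end{enumerate}
\end{prop}

\begin{proof} The differential of the map $v\mapsto\varphi(v)$ at a point $v$ of $Y$ is $v'\mapsto 2b(v,v')$. This is surjective by Lemma~\ref{mult}, whereby $Y$ is smooth.

Suppose that $\varphi$ is isotropic, and choose coordinates in which $\varphi(v_1,v_2,w)=v_1v_2+\varphi_0(w)$, with $w$ ranging over a space $V_0$. As $f$ is squarefree and non-constant, $Z$ is smooth and geometrically integral. Let $Y_1\subset Y$ be the open set on which $v_1$ is separable of degree $d$. A point of $Y_1$ is specified by the leading coefficient of $v_1$, by the $d$ points $(\xi,w(\xi))$ of $Z$ attached to the roots $\xi$ of $v_1$, and by the value $w(\infty)\in V_0$. Indeed, these data determine $v_1$ and $w$, and $v_2=(f-\varphi_0(w))/v_1$. Hence, $Y_1$ is the product of $\mathbb{G}_m\x V_0$ with the dense open subset of $Z^{(d)}$ consisting of the cycles with $d$ distinct $X$-coordinates. In particular, $Y_1$ is geometrically integral.

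To prove both statements, it remains to show that $Y_1$ meets every component of $Y$ when $F$ is algebraically closed. The connected group $\mathrm{SO}(\varphi)$ preserves each component, and is transitive on the infinitely many isotropic lines. For a point $v$ of $Y$, only finitely many of the vectors $v(\xi)$ are isotropic. Thus, each component contains a point $v$ for which no $v(\xi)$ is proportional to $(0,1,0)$, so that $v_1$ and $w$ have no common zero. By Lemma~\ref{mult}, the tangent space equation
$$v_1v_2'+2b(w,w')=-v_2v_1'$$
can then be solved for $v_2'$ and $w'$, whatever the value of $v_1'$. The projection $Y\to F[X]_d$, $v\mapsto v_1$, is therefore smooth at $v$. The image of the component contains a non-empty open set, whereby the component meets $Y_1$.
\end{proof}

When a larger isotropic subspace is available, most of $Y$ is defined by linear equations. For $2\leqs k<\frac12\dim\varphi$, let $\GG$ be the variety of $k$-dimensional totally isotropic subspaces of $V$, which is smooth, projective and geometrically integral. We let
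$$S=\{(v,U)\in Y\x\GG\mid v(\xi)\in U^{\perp}\text{ for some geometric point }\xi\text{ of }\PP^1\}.$$
Since $\PP^1$ is complete, $S$ is closed in $Y\x\GG$.

\begin{prop}\label{bundle} The complement of $S$ in $Y\x\GG$ is an affine bundle over an open subset of a vector bundle over $\GG$. Moreover, if $i_W(\varphi)\geqs k$, then $F(Y)/F$ is purely transcendental.
\end{prop}

\begin{proof} Consider the vector bundle over $\GG$ with fibre $(V/U)\otimes F[X]_d$ at $U$. Let $B$ be the open set of pairs $(U,\bar v)$ such that the polynomials $b(\bar v,u)$, for $u\in U$, have no common zero. As $k\geqs 2$, the set $B$ meets every fibre. The complement of $S$ maps to $B$ by reduction modulo $U$.

The lifts of $\bar v$ to $V\otimes F[X]_d$ form a torsor under $U\otimes F[X]_d$. For $u$ in the latter space, we have $\varphi(v+u)=\varphi(v)+2b(v,u)$. By Lemma~\ref{mult}, the map $u\mapsto b(v,u)$ has image $F[X]_{2d}$. Its kernel is thus a vector bundle over $B$, and the lifts satisfying $\varphi(v)=f$ form a torsor under this bundle.

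If $i_W(\varphi)\geqs k$, then $\GG$ has a rational point. Taking the fibre over this point, we obtain a non-empty open subset of $Y$ which is an affine bundle over an open subset of an affine space.
\end{proof}

\section{Isotropy over varieties of representations}

For a form $\psi$ of dimension $r\geqs 1$, we let $W(\psi,f)$ denote the quadric bundle
$$\psi(w)=f(X)z^2$$
over $\PP^1$, where $(w:z)$ are homogeneous coordinates on the fibres. In the chart containing $\infty$, the polynomial $f$ is replaced by $X^{-2d}f$. Since $f$ is squarefree, $W(\psi,f)$ is a smooth, projective and geometrically integral variety of dimension $r$.

We begin by constructing a representation of $f$ whose fibre in $S$ has no points of odd degree.

\begin{lemma}\label{point} Let $F$ be a field containing $\RR$ in which $-1$ is not a square. Let $\varphi$ be a form over $F$ with $i_W(\varphi)=k\geqs 2$ and anisotropic part $\psi\neq 0$. Suppose that $W(\psi,f)$ has no closed point of odd degree. Then there is a point $v$ of $Y(\varphi,f)$ over $F(\!(t)\!)$ with the following property: for every finite extension $E/F(\!(t)\!)$ of odd degree, every $k$-dimensional totally isotropic subspace $U$ of $V_E$ and every $\xi\in\PP^1(E^{\alg})$, the vector $v(\xi)$ is not orthogonal to $U$.
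\end{lemma}

\begin{proof} Let $W=W(\psi,f)$ and $c=f(0)$. As $W(F)$ is empty, we have $c\neq 0$. As $k\geqs 2$, the space $V$ has a subspace $V_3$ with coordinates in which $\varphi=z_1z_2+cz_3^2$.

Let $s(X)\in F[[X]]$ be the square root of $f/c$ with constant term $1$. We work with the variable $y=X/t$, and set
$$P(y)=\prod_{j=1}^d(y-j),\qquad \varepsilon_j=\frac{s(jt)}{|P'(j)|}\in F[[t]],\qquad h(y)=\sum_{j=1}^d\frac{\varepsilon_j}{y-j}.$$
The polynomial $w=Ph$ has degree less than $d$ and satisfies $w(j)=\pm s(jt)$ for $1\leqs j\leqs d$. Hence, $\beta=(f(ty)-cw^2)/P$ is a polynomial of degree at most $d$ over $F[[t]]$. We let
$$v=(P,\beta,w)\in V_3\otimes F[[t]][y].$$
Then $\varphi(v)=f(ty)$, so that $v$ is a point of $Y(\varphi,f)$ over $F(\!(t)\!)$.

Let $E$ and $U$ be as in the statement. The $t$-adic absolute value extends uniquely to $E^{\alg}$, and we denote reduction by a bar. The residue field $\kappa$ of $E$ has odd degree over $F$. Thus, $-1$ is not a square in $\kappa$, and $W(\kappa)$ is empty. Since $W$ is complete, $W(E)$ is also empty. The form induced by $\varphi$ on $U^{\perp}/U$ is $\psi_E$, which is anisotropic. Consequently,
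\begin{enumerate}[(1)]
\item every isotropic vector of $U^{\perp}$ belongs to $U$;
\item no vector of $U^{\perp}$ has its value in $cE^{\x2}$;
\item $v(y)\notin U^{\perp}$ for all $y\in\PP^1(E)$.
\end{enumerate}
Indeed, the failure of (2) or of (3) would provide an $E$-point of $W$.

We claim that the intersection of $U^{\perp}$ with $(V_3)_E$ has dimension at most one. Otherwise it contains a plane $\Pi$, and $\Pi$ contains a non-zero vector with $z_1=0$. The value of this vector is $cz_3^2$, so (2) forces $z_3=0$. Hence, $(0,1,0)$ belongs to $\Pi$, and therefore to $U$, by (1). It follows that $\Pi$ is orthogonal to $(0,1,0)$, whereby $\Pi$ is the plane $z_1=0$. But then $(0,0,1)\in U^{\perp}$, contradicting (2). This establishes the claim.

Suppose now that $v(y)$ is orthogonal to $U$ for some $y\in\PP^1(E^{\alg})$. By (3), we have $y\notin\PP^1(E)$, so that $y\neq\infty$ and $P(y)\neq 0$. By the claim, $v(y)$ spans a line defined over $E$. Hence,
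\begin{equation}\label{rational}
h(y)=\frac{w(y)}{P(y)}\in E\qquad\text{and}\qquad\frac{f(ty)}{P(y)^2}=\frac{\beta(y)}{P(y)}+ch(y)^2\in E.
\end{equation}

First, assume that $|y|>1$. Let $y'\neq y$ be a conjugate of $y$ over $E$. Then $|y'|=|y|$ and $h(y')=h(y)$, whereby
$$\sum_{j=1}^d\varepsilon_j\frac{yy'}{(y-j)(y'-j)}=0.$$
On reducing, we obtain $\sum_j\bar\varepsilon_j=0$. This is impossible, since each $\bar\varepsilon_j=1/|P'(j)|$ is a positive real number.

Next, assume that $|y|\leqs 1$, and let $\eta=\bar y$. We will show that $\eta\in\kappa$. This is clear if $P(\eta)=0$. Otherwise, \eqref{rational} implies that $\bar h(\eta)$ and $P(\eta)^2$ belong to $\kappa$, where $\bar h=\sum_j\bar\varepsilon_j/(y-j)$ is a rational function with real coefficients. There are two possibilities.

If $\eta$ is algebraic over $\RR$, then so is $\bar h(\eta)$. As $-1$ is not a square in $\kappa$, it follows that $\bar h(\eta)$ is real. Viewing $\eta$ as a complex number, with $\|\cdot\|$ the usual modulus, we have
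$$0=\mathrm{Im}\,\bar h(\eta)=-\mathrm{Im}\,\eta\cdot\sum_{j=1}^d\frac{\bar\varepsilon_j}{\|\eta-j\|^2},$$
whereby $\eta\in\RR$.

If $\eta$ is transcendental over $\RR$, consider the subfield $N=\RR(\bar h(\eta),P(\eta)^2)$ of $\RR(\eta)$. The place at infinity is the only pole of $P(\eta)^2$, so it is the only place of $\RR(\eta)$ above its restriction to $N$. It has degree one, and it is unramified over $N$ because it is a simple zero of $\bar h(\eta)$. Hence, $\RR(\eta)=N\subset\kappa$.

Thus, $\eta\in\kappa$ in all cases. The vector $v(y)$ has integral coordinates, and its reduction $\bar v(\eta)$ has coordinates in $\kappa$ and value $c$. Let $\gamma$ be a coordinate of $v(y)$ that is a unit. Then $u=v(y)/\gamma$ has coordinates in $E$ and belongs to $U^{\perp}$. Its value $\varphi(u)=f(ty)/\gamma^2$ is a unit of $E$ with reduction $c/\bar\gamma^2$, where $\bar\gamma\in\kappa^{\x}$. By Hensel's Lemma, $\varphi(u)\in cE^{\x2}$, contradicting (2).
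\end{proof}

We can now prove the criterion announced in the introduction.

\begin{theorem}\label{criterion} Let $\varphi$ be an anisotropic form over a field $\Lambda$ containing $\RR$, such that $k=i_1(\varphi)$ satisfies $2\leqs k<\frac12\dim\varphi$. Let $F/\Lambda$ be an extension in which $-1$ is not a square and for which $i_W(\varphi_F)=k$, and let $\psi$ be the anisotropic part of $\varphi_F$. Let $f\in\Lambda[X]$ be squarefree of positive even degree. If $W(\psi,f)$ has no closed point of odd degree over $F$, then $\varphi$ is anisotropic over the function field of $Y(\varphi,f)$.
\end{theorem}

\begin{proof} Let $Y=Y(\varphi,f)$, and let $\GG$ and $S$ be as in Section~2, all defined over $\Lambda$. Suppose that $\varphi$ is isotropic over $\Lambda(Y)$. Its Witt index over this field is then at least $k$, so there is a rational map from $Y$ to $\GG$. Let $\Gamma\subset Y\x\GG$ be the closure of its graph, a cycle of codimension $\dim\GG$.

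By Proposition~\ref{bundle} and \cite[Propositions 1.8 and 1.9]{Fu}, the pull-back from the Chow group of $\GG$ to that of $(Y\x\GG)\setminus S$ is surjective. By the localisation sequence, we can therefore write
\begin{equation}\label{cycles}
[\Gamma]=[Y]\x z+\Sigma
\end{equation}
in the Chow group of $Y\x\GG$, where $z$ is a zero-cycle on $\GG$ and $\Sigma$ is supported on $S$. Since $\varphi$ is anisotropic, Springer's Theorem implies that $z$ has even degree.

Extend scalars to $F'=F(\!(t)\!)$, and let $v\in Y(F')$ be the point provided by Lemma~\ref{point}. As $Y$ is smooth, we can apply the refined Gysin homomorphism of $v$ to \eqref{cycles}, obtaining a relation between zero-cycles on $\GG_{F'}$. This homomorphism commutes with proper push-forward \cite[Theorem 6.2]{Fu}. Since $[\Gamma]$ pushes forward to $[Y]$, it yields a zero-cycle of degree one. The class $[Y]\x z$ yields $z_{F'}$, which has even degree. Finally, $\Sigma$ yields a zero-cycle supported on the fibre of $S$ over $v$. By Lemma~\ref{point}, every closed point of this fibre has even degree. This is a contradiction.
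\end{proof}

The forms to which we will apply Theorem~\ref{criterion} are sums of squares.

\begin{remark}\label{neighbour} Let $2^n<m<2^{n+1}$, and set $\varphi=m\x\la1\ra$, $\pi=2^{n+1}\x\la1\ra$ and $r=2^{n+1}-m$. As $\varphi$ is a neighbour of the Pfister form $\pi$, these two forms are isotropic over the same fields. Over such a field, $\varphi$ is Witt equivalent to $r\x\la-1\ra$. If $\pi$ is anisotropic over $\Lambda$, then $r\x\la-1\ra$ is anisotropic over $\Lambda(\pi)$, by Theorem~\ref{H}. Hence, $i_1(\varphi)=m-2^n=i_W(\varphi_{\Lambda(\pi)})$. If $m\geqs 2^n+2$, we can thus invoke Theorem~\ref{criterion} with $F=\Lambda(\pi)$ and $\psi=r\x\la-1\ra$.

Some hypothesis on $W(\psi,f)$ is necessary. At a point $(\xi,(w:z))$ of this variety, any representation $v$ of $f$ gives a non-trivial relation $\sum_iw_i^2+z^2\sum_jv_j(\xi)^2=0$. Thus, if $W(\psi,f)$ has a closed point of odd degree over $\Lambda$, then $\pi$ is isotropic over $\Lambda(Y(\varphi,f))$.
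\end{remark}

For $m=2^n+1$, the first Witt index is one and Theorem~\ref{criterion} is not available. The following result will take its place.

\begin{prop}\label{indexone} Let $\rho=\la1\ra\perp\rho'$ be an $n$-fold Pfister form over $F$, where $n\geqs 1$. Let $\varphi=\la1,-1\ra\perp-\rho'$ and $Y=Y(\varphi,f)$. Then the kernel of
$$F^{\x}/D_F(\rho)\longrightarrow F(Y)^{\x}/D_{F(Y)}(\rho)$$
has at most two elements.
\end{prop}

\begin{proof} Let $a\in F^{\x}$ represent a non-trivial element of the kernel. The Pfister form $\sigma=\rho\perp-a\rho$ is anisotropic over $F$ and isotropic over $F(Y)$. By Proposition~\ref{smooth}~$(ii)$, it is isotropic over the function field of $Z^{(d)}$, where $Z$ is the hypersurface $\rho'(w)+f(X)=0$.

The variety $Z^{(d)}$ is smooth at reduced cycles. Diagonalise $\rho'$, and let $e$ be its first coefficient. For each $\xi\in F$ with $f(\xi)\neq 0$, the two points given by $X=\xi$ and $w=(\pm\sqrt{-f(\xi)/e},0,\ldots,0)$ form a reduced $F$-rational cycle on $Z$. If $d$ were even, a sum of such cycles would be a smooth $F$-point of $Z^{(d)}$, making $\sigma$ isotropic over $F$. Hence, $d$ is odd. Adding the generic point of $Z$ to $(d-1)/2$ such cycles, we find that $\sigma$ is isotropic, and thus hyperbolic, over $F(Z)$.

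The field $F(Z)$ is the function field of the form $\rho'\perp\la f\ra$ over $F(X)$. By Theorem~\ref{CP}~$(iii)$, this form is a subform of $\sigma_{F(X)}$. Cancelling $\rho'$ and invoking Theorem~\ref{CP}~$(i)$, we obtain
$$f=g^2-a\rho(h)$$
for a polynomial $g$ and a vector of polynomials $h$. Since $\la1\ra\perp-a\rho$ is anisotropic, $g$ and $h$ have degree at most $d$.

Suppose that $a'$ represents a different non-trivial element of the kernel, and write $f=g'^2-a'\rho(h')$ in the same way. The form $\theta=a\rho\perp-a'\rho$ is anisotropic, and
\begin{equation}\label{factor}
(g+g')(g-g')=\theta(h,h').
\end{equation}
As $f$ is not a square, $(h,h')\neq 0$, so both sides of \eqref{factor} are non-zero. If $(h,h')$ has degree $d$, then the right-hand side has degree $2d$, whereby $g+g'$ has degree $d$. Otherwise, $g$ and $g'$ both have degree $d$, and so does one of $g\pm g'$. Changing the sign of $g'$ if necessary, we may assume that $g+g'$ has odd degree.

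Hence, some irreducible polynomial $P$ of odd degree divides $g+g'$ with odd multiplicity. By Springer's Theorem, $\theta$ is anisotropic over $F[X]/(P)$. It follows from \eqref{factor} that $P$ divides $h$ and $h'$, and that it divides $\theta(h,h')$ with even multiplicity. Therefore $P$ divides $g-g'$, and hence $g$. We conclude that $P^2$ divides $f$, a contradiction.
\end{proof}

\section{Values of the Pythagoras number}

We call a polynomial over a real field $F$ \emph{positive} if it is squarefree, non-constant and a sum of squares in $F(X)$. Such a polynomial has even degree, and it remains positive over every real extension of $F$. Over any real closure of $F$, it takes only positive values on $\PP^1$ and is a sum of two squares of polynomials. Thus, for $f$ positive and $l\geqs 3$, the variety
$$Y_l(f)=Y(l\x\la1\ra,f)$$
has a point over every real closure of $F$. By Proposition~\ref{smooth}~$(i)$, its function field is real.

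We fix an integer $m\geqs 3$ that is not a power of two, and write
$$m=2^n+k\quad\text{with }1\leqs k<2^n,\qquad r=2^{n+1}-m,$$
$$\rho=2^n\x\la1\ra,\qquad\pi=2^{n+1}\x\la1\ra.$$
We also fix a non-trivial finite group $G$, which we assume not to be a $2$-group if $k=1$. Let $L_0$ be the rational function field over $\RR$ in variables $x_{\gamma,i}$, for $\gamma\in G$ and $1\leqs i\leqs 2^{n+1}$. The group $G$ acts on $L_0$ by translating the first index. We set
$$K_0=L_0^G\qquad\text{and}\qquad t_\gamma=\sum_ix_{\gamma,i}^2.$$

If $k\geqs 2$, we consider the forms
$$q_\gamma=(r+1)\x\la1\ra\perp\la t_\gamma\ra,$$
which are permuted transitively by $G$. In this case, we say that an extension $L$ of $L_0$ is \emph{good} if it is real and, for all distinct $\gamma,\gamma'\in G$,
\begin{enumerate}[(a)]
\item $\pi$ is anisotropic over $L(q_\gamma)$;
\item $(r+1)\x\la1\ra$ and $q_{\gamma'}$ are anisotropic over $L(\pi)(q_\gamma)$.
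\end{enumerate}
Condition (b) implies that each $q_\gamma$ is anisotropic over $L(\pi)$. It also implies that $q_\gamma$ has first Witt index one over this field, since a subform of codimension one in a form of Witt index at least two is isotropic. Moreover, as $r\geqs 1$, it implies that $-1$ is not a square in $L(\pi)(q_\gamma)$.

If $k=1$, we use instead the subgroup of $L_0^{\x}/L_0^{\x2}$ generated by the $t_\gamma$, which is a copy of the $G$-module $\mathbb{F}_2[G]$. Since $G$ is not a $2$-group, this module has a simple submodule $A$ on which $G$ acts non-trivially. Thus, $A$ has at least four elements. In this case, we say that $L$ is \emph{good} if it is real and
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $\rho$ represents no non-trivial class of $A$ over $L(\pi)$.
\end{enumerate}

In either case, the union of a chain of good fields is good. Conditions (b) and (c) pass from $L$ to an extension $L'$ whenever $L'(\pi)/L(\pi)$ is purely transcendental.

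\begin{lemma}\label{start} The field $L_0$ is good, and every good field $L$ satisfies $p(L)\geqs m$.
\end{lemma}

\begin{proof} Let $\Omega=\RR(\pi)$. Since $\pi$ is isotropic over $\Omega$, a linear change of the variables $x_{\gamma,i}$ over $\Omega$ makes $t_\gamma$ linear in one of them. Hence, the $t_\gamma$ are algebraically independent over $\Omega$, and $L_0(\pi)$ is purely transcendental over $\Omega(t_\gamma\mid\gamma\in G)$. By Theorem~\ref{H}, the form $\rho$ is anisotropic over $\Omega$. Its values over $\Omega(t_\gamma\mid\gamma\in G)$ thus have even order at each $t_\gamma$, which establishes (c) when $k=1$.

Let $k\geqs 2$. Then $(r+1)\x\la1\ra$ is a subform of $\rho$, so it is anisotropic over $\Omega$, and $q_{\gamma'}$ is anisotropic over $\Omega(t_{\gamma'})$. The equation of the quadric of $q_\gamma$ can be solved for $t_\gamma$. Hence, $L_0(\pi)(q_\gamma)$ is purely transcendental over $\Omega(t_{\gamma'})$, establishing (b). The field $L_0(q_\gamma)$ is purely transcendental over the function field of the real form $(r+1+2^{n+1})\x\la1\ra$, so (a) follows from Theorem~\ref{H}.

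Now let $L$ be good. If $k=1$, the non-trivial classes of $A$ are sums of squares in $L$, but not sums of $2^n=m-1$ squares. If $k\geqs 2$ and $t_\gamma$ were a sum of $m-1$ squares in $L$, then a non-trivial zero of $q_\gamma$ would yield a non-trivial zero of $(r+m)\x\la1\ra=\pi$, contradicting (a).
\end{proof}

\begin{lemma}\label{nopoints} Let $k\geqs 2$, let $L$ be real and let $f\in L[X]$ be positive. For $1\leqs j\leqs r$, the variety $W_j=W(j\x\la-1\ra,f)$ has no closed point of odd degree over $L(\pi)$.
\end{lemma}

\begin{proof} Since $f$ is positive, $W_j$ has no points over a real closure of $L$. It therefore has no closed point of odd degree over $L$. As
$$\dim W_j\leqs 2^n-2<2^n-1=\dim\pi-i_1(\pi)-1,$$
the result follows from Theorem~\ref{KM}~$(i)$.
\end{proof}

We first treat representations by $m+1$ squares, which can be adjoined without any regard to the action of $G$.

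\begin{prop}\label{stepL} Suppose that $m+1<2^{n+1}$. If $L$ is good and $g\in L[X]$ is positive, then $L(Y_{m+1}(g))$ is good.
\end{prop}

\begin{proof} Let $Y=Y_{m+1}(g)$. The field $L(Y)$ is real. Over $L(\pi)$, the form $(m+1)\x\la1\ra$ has Witt index $k+1\geqs 2$. Hence, $L(Y)(\pi)/L(\pi)$ is purely transcendental by Proposition~\ref{bundle}, whereby (b) or (c) is preserved.

It remains to verify (a) when $k\geqs 2$. Let $W=W((r-1)\x\la-1\ra,g)$, which has no closed point of odd degree over $L(\pi)$ by Lemma~\ref{nopoints}. Over $L(\pi)$, we have
$$\dim q_\gamma-i_1(q_\gamma)-1=r>\dim W.$$
Thus, by Theorem~\ref{KM}~$(i)$, the variety $W$ has no closed point of odd degree over $L(\pi)(q_\gamma)$. Applying Theorem~\ref{criterion} with $\Lambda=L(q_\gamma)$ and $F=\Lambda(\pi)$, as in Remark~\ref{neighbour}, we conclude that $\pi$ is anisotropic over $\Lambda(Y)=L(Y)(q_\gamma)$.
\end{proof}

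We say that an extension $K$ of $K_0$ is \emph{admissible} if $L=L_0\otimes_{K_0}K$ is a good field. In this case, $L/K$ is a Galois extension with group $G$. Representations by $m$ squares can be adjoined for the polynomials that are fixed by $G$.

\begin{prop}\label{stepK} If $K$ is admissible and $f\in K[X]$ is positive, then $K(Y_m(f))$ is admissible.
\end{prop}

\begin{proof} Let $Y=Y_m(f)$ and $L=L_0\otimes_{K_0}K$. As $Y$ is geometrically integral, $L_0\otimes_{K_0}K(Y)$ is the field $L(Y)$, which is real. Since $Y$ and $\pi$ are defined over $K$, the action of $G$ extends to $L(Y)$ and to $L(Y)(\pi)$.

Suppose that $k=1$. Over $F=L(\pi)$, the form $m\x\la1\ra$ is isometric to $\la1,-1\ra\perp-\rho'$, where $\rho=\la1\ra\perp\rho'$. By (c), the group $A$ embeds in $F^{\x}/D_F(\rho)$. The classes of $A$ that are represented by $\rho$ over $F(Y)$ form a $G$-submodule, which has at most two elements by Proposition~\ref{indexone}. Since $A$ is simple and has at least four elements, this submodule is trivial. Hence, $L(Y)$ satisfies (c).

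Suppose that $k\geqs 2$. By Proposition~\ref{bundle}, the extension $L(Y)(\pi)/L(\pi)$ is purely transcendental, whereby $L(Y)$ satisfies (b). Assume that $\pi$ is isotropic over $L(Y)(q_\gamma)$ for some $\gamma$. Applying the elements of $G$, we see that this is then the case for every $\gamma$. Let $W=W(r\x\la-1\ra,f)$. By Theorem~\ref{criterion} and Remark~\ref{neighbour}, with $\Lambda=L(q_\gamma)$, the variety $W$ has a closed point of odd degree over $L(\pi)(q_\gamma)$ for every $\gamma$.

Choose distinct elements $\gamma,\gamma'\in G$. Over $L(\pi)$, the variety $W$ has no closed point of odd degree, by Lemma~\ref{nopoints}, and
$$\dim q_{\gamma'}-i_1(q_{\gamma'})-1=r=\dim W.$$
Hence, Theorem~\ref{KM}~$(ii)$ implies that $q_{\gamma'}$ is isotropic over $L(\pi)(W)$. But $W$ is smooth, and it has a point over an extension of odd degree of $L(\pi)(q_\gamma)$. By specialisation and Springer's Theorem, $q_{\gamma'}$ is isotropic over $L(\pi)(q_\gamma)$, contradicting (b). Thus, $L(Y)$ satisfies (a).
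\end{proof}

Combining these two steps, we obtain our main result.

\begin{theorem}\label{main} Let $m\geqs 3$ be an integer that is not a power of two, and let $G$ be a non-trivial finite group. If $m-1$ is a power of two, assume that $G$ is not a $2$-group. Then there is a Galois extension of real fields $L/K$ with group $G$ such that
$$p(K(X))=p(L)=m\qquad\text{and}\qquad p(L(X))=m+1.$$
\end{theorem}

\begin{proof} Let $K$ be admissible and $L=L_0\otimes_{K_0}K$. By Proposition~\ref{stepK}, any positive $f\in K[X]$ becomes a sum of $m$ squares of polynomials over an admissible extension of $K$.

Suppose that $m+1<2^{n+1}$ and that $g\in L[X]$ is positive. Let $K'$ be the function field of the Weil restriction of $Y_{m+1}(g)$ from $L$ to $K$. Then $L'=L_0\otimes_{K_0}K'$ is the function field over $L$ of the product of the varieties $Y_{m+1}(\gamma g)$, for $\gamma\in G$. Each $\gamma g$ is positive, so $L'$ is good by repeated application of Proposition~\ref{stepL}. Thus, $K'$ is admissible, and $g$ is a sum of $m+1$ squares in $L'[X]$.

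The field $K_0$ is admissible by Lemma~\ref{start}, and unions of chains of admissible fields are admissible. Given an admissible field $K_i$, we well-order the positive polynomials over $K_i$ and over $L_0\otimes_{K_0}K_i$, and perform the above steps in turn, taking unions at limit stages. This produces an admissible extension $K_{i+1}$ of $K_i$. From now on, let $K=\bigcup_{i\geqs 0}K_i$ and $L=L_0\otimes_{K_0}K$. Then $K$ is admissible, and every positive polynomial over $K$ or $L$ is already defined and positive at some finite stage. Hence, every positive polynomial over $K$ is a sum of $m$ squares in $K[X]$. Likewise, if $m+1<2^{n+1}$, every positive polynomial over $L$ is a sum of $m+1$ squares in $L[X]$.

Up to a square factor, a non-zero sum of squares in $K(X)$ is either a positive polynomial or a constant $a$ that is a sum of squares in $K$. In the latter case, $X^2+a$ is positive, and we can evaluate a representation of it at $0$. Thus, $p(K(X))\leqs m$. The same argument shows that $p(L(X))\leqs m+1$ if $m+1<2^{n+1}$. If $m+1=2^{n+1}$, this bound follows from Theorem~\ref{levels}, applied first to $K$ and then to $L$.

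Write $L=K(\theta)$. Every sum of squares in $L$ is the value at $\theta$ of a sum of squares in $K[X]$. By Theorem~\ref{CP}~$(i)$, it follows that $p(L)\leqs p(K(X))$. Since $p(L)\geqs m$ by Lemma~\ref{start}, we have $p(L)=p(K(X))=m$. Finally, let $a$ be a sum of squares in $L$ that is not a sum of $m-1$ squares. By Theorem~\ref{CP}~$(ii)$, the polynomial $X^2+a$ is not a sum of $m$ squares in $L(X)$, whereby $p(L(X))=m+1$.
\end{proof}

\begin{cor}\label{iff} For an integer $m\geqs 2$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $p(L(X))\leqs m$ for every real field $K$ with $p(K(X))=m$ and every finite extension $L/K$.
\item $m$ is a power of two.
\end{enumerate}
\end{cor}

\begin{proof} Theorem~\ref{main}, with $G$ cyclic of order three, shows that $(i)$ implies $(ii)$. Conversely, let $m=2^n$. If $L$ is real, then $p(L(X))\leqs 2^n$ by Theorem~\ref{levels}. If $L$ is not real, then $-1$ is a sum of $2^{n-1}$ squares in $L$, by the same result. Every element of $L(X)$, being a difference of two squares, is then a sum of $2^{n-1}+1\leqs 2^n$ squares.
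\end{proof}

\section{The Pythagoras number of Laurent series fields}

Theorem~\ref{main} also separates $p(K(X))$ from the Pythagoras numbers of the fields considered in \cite{BGVG} and \cite{Hu}. Only the easy half of their formulae is required for this, and we include the argument.

\begin{cor}\label{laurent} For every integer $m\geqs 3$ that is not a power of two, there is a real field $K$ with $p(K(X))=m$ such that
$$p(K(\!(t)\!)(X))\geqs m+1\qquad\text{and}\qquad p(K(\!(X,Y)\!))\geqs m+1.$$
\end{cor}

\begin{proof} Let $L=K(\theta)$ be as in Theorem~\ref{main}, let $P$ be the minimal polynomial of $\theta$ over $K$, and let $Z$ be a variable. If a field carries a valuation with real residue field, then a sum of squares can only be a unit when all of its terms are integral. The Pythagoras number of the field is therefore at least that of the residue field. As $p(L(Z))=m+1$, it suffices to find a valuation with residue field $L(Z)$ on each of the two fields.

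We embed $K(\!(t)\!)(X)$ in $L(Z)(\!(t)\!)$ by sending $X$ to $\theta+Zt$, and restrict the $t$-adic valuation. The residues of $X$ and $P(X)/t$ are $\theta$ and $P'(\theta)Z$, so the residue field is $L(Z)$.

Similarly, sending $X$ to $t$ and $Y$ to $\theta t+Zt^2$ defines a homomorphism from $K[[X,Y]]$ to $L(Z)[[t]]$. It is injective, since the products $X^i(Y-\theta X)^j$ are sent to the distinct monomials $Z^jt^{i+2j}$. For the induced valuation on $K(\!(X,Y)\!)$, the residues of $Y/X$ and $P(Y/X)/X$ are $\theta$ and $P'(\theta)Z$. Hence, the residue field is again $L(Z)$.
\end{proof}

If $2^n<p(K(X))\leqs 2^{n+1}$, then Theorem~\ref{levels} allows $p(L(X))$ to be as large as $2^{n+1}$. Our construction produces an increase of exactly one, as the proof of Proposition~\ref{stepK} depends on the equality case of Theorem~\ref{KM}. We have not been able to decide the following.

\begin{question} Is the difference $p(L(X))-p(K(X))$ bounded, as $L/K$ ranges over the finite extensions of real fields with $p(K(X))<\infty$?
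\end{question}

\begin{thebibliography}{99}

\bibitem{BGVG} K. J. Becher, D. Grimm and J. Van Geel, \emph{Sums of squares in algebraic function fields over a complete discretely valued field}, Pacific J. Math. \textbf{267} (2014), 257--276.

\bibitem{CDLR} M. D. Choi, Z. D. Dai, T. Y. Lam and B. Reznick, \emph{The Pythagoras number of some affine algebras and local algebras}, J. Reine Angew. Math. \textbf{336} (1982), 45--82.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, Berlin, 1998.

\bibitem{H1} D. W. Hoffmann, \emph{Isotropy of quadratic forms over the function field of a quadric}, Math. Z. \textbf{220} (1995), 461--476.

\bibitem{H2} D. W. Hoffmann, \emph{Pythagoras numbers of fields}, J. Amer. Math. Soc. \textbf{12} (1999), 839--848.

\bibitem{Hu} Y. Hu, \emph{The Pythagoras number and the $u$-invariant of Laurent series fields in several variables}, J. Algebra \textbf{426} (2015), 243--258.

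\bibitem{KM} N. Karpenko and A. Merkurjev, \emph{Essential dimension of quadrics}, Invent. Math. \textbf{153} (2003), 361--372.

\bibitem{LAM} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics \textbf{67}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{LM} D. B. Leep and A. S. Merkurjev, \emph{Growth of the $u$-invariant under algebraic extensions}, in: Recent advances in real algebraic geometry and quadratic forms, Contemp. Math. \textbf{155}, Amer. Math. Soc., Providence, RI, 1994.

\bibitem{M} A. S. Merkurjev, \emph{Simple algebras and quadratic forms}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{55} (1991), 218--224.

\end{thebibliography}

\end{document}
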